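\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bbA}{{\mathbb A}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\bbL}{{\mathbb L}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\Gm}{{\mathbb G}_{\rm m}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\sS}{{\mathscr S}}
\newcommand{\La}{\Lambda}
\newcommand{\rM}{{\rm M}}
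\newcommand{\Mloc}{{\rm M}^{\rm loc}}
\newcommand{\Mbl}{{\rm M}^{\rm bl}}
\newcommand{\bl}{{\rm bl}}
\newcommand{\reg}{{\rm reg}}
\newcommand{\Sh}{{\rm Sh}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\Grass}{{\rm Grass}}
\newcommand{\GSpin}{{\rm GSpin}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\tp}{{\mathsf T}}
\newcommand{\lps}{[\![}
\newcommand{\rps}{]\!]}
\newcommand{\llps}{(\!(}
\newcommand{\lrps}{)\!)}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\wti}{\widetilde}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Regular models via Pl\"ucker coordinates]{Regular integral models for orthogonal\\ Shimura varieties via Pl\"ucker coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Pappas and Zachos on regular $p$-adic integral models of $\GSpin$ Shimura varieties, for $p$ odd and level given by a vertex lattice. By computing the Pl\"ucker coordinates of its generic fiber, we identify the local model with the $\Proj$ of a ring generated by an explicit list of quadratic forms. Its singularities and their resolution can be read off from this list.
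\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{} The aim of this paper is to simplify the proof of the main theorem of Pappas and Zachos \cite{PaZa}. That theorem provides regular models over $\Z_p$, with normal crossings special fiber, for the Shimura varieties of spinor similitude groups whose level at an odd prime $p$ comes from a vertex lattice. The models are blow-ups of those of Kisin and Pappas \cite{KP}, so the problem is to control the singularities of the corresponding local model of Pappas and Zhu \cite{PZ}. This scheme is defined as the Zariski closure of a quadric in an affine Grassmannian, and the hard part of the known proof is to find equations for it. We parametrize it instead. The Pl\"ucker coordinates of the quadric take a few lines to compute, and they generate the homogeneous coordinate ring of the closure.

\subsection{}\label{ssDetails} To state the results, fix an odd prime $p$ and a quadratic space $(V,Q)$ over $\Q$ of signature $(d-2,2)$, $d\geq 5$, with bilinear form $\lan v,w\ran=Q(v+w)-Q(v)-Q(w)$. Let $(G,X)$ be the Shimura datum with $G=\GSpin(V)$ and $X$ the space of oriented negative planes in $V_{\mathbb R}$. Fix a vertex lattice $\La\subset V_{\Q_p}$, that is, a $\Z_p$-lattice with $p\La^\vee\subset\La\subset\La^\vee$. Put
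\[
\delta=\dim_{\bbF_p}(\La^\vee/\La),\qquad \delta_*=\min(\delta,d-\delta).
\]
As in \cite{PaZa}, we assume $\delta_*\geq 1$, since $\delta_*=0$ is the case of good reduction. The elements of $G(\Q_p)$ that preserve $\La$ and have unit spinor similitude form a parahoric subgroup $K_p$, with parahoric group scheme $\cG$. We write $K=K^pK_p$, with $K^p\subset G(\bbA_f^p)$ compact open and sufficiently small. Let $\Sh_K$ be the canonical model of the Shimura variety, base changed to $\Q_p$, and let $\Sh_{K_p}=\varprojlim_{K^p}\Sh_K$. Finally, $\Mloc(\La)$ is the local model of \cite{PZ}, recalled in \S\ref{ssLattices}.

Like \cite{PaZa}, we start from the general theorem of Kisin and Pappas, which in our case reads as follows.

\begin{thm}[Kisin--Pappas]\label{KP}
There are flat $\Z_p$-schemes $\sS_K$ of finite type with generic fiber $\Sh_K$, and diagrams
\begin{equation}\label{LMdiagram}
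\sS_K\xleftarrow{\ \pi_K\ }\wti\sS_K\xrightarrow{\ q_K\ }\Mloc(\La)
\end{equation}
in which $\pi_K$ is a $\cG$-torsor and $q_K$ is smooth and $\cG$-equivariant. Moreover:
\begin{itemize}
\item[1)] The prime-to-$p$ Hecke maps $\Sh_{K'}\to\Sh_K$ extend to finite \'etale maps $\sS_{K'}\to\sS_K$. These lift to $\cG$-equivariant maps $\wti\sS_{K'}\to\wti\sS_K$ over $\Mloc(\La)$.
\item[2)] We have $(\varprojlim_{K^p}\sS_K)(R)=\Sh_{K_p}(R[1/p])$ for each discrete valuation ring $R$ over $\Z_p$ of mixed characteristic.
\item[3)] Each point of the special fiber of $\sS_K$ has an \'etale neighborhood that admits an \'etale map to $\Mloc(\La)$.
\end{itemize}
\end{thm}

See \cite[Theorem 4.2.7, Proposition 0.1, Theorem 0.2]{KP} and \cite[Theorem 3.7]{PaICM}. The argument of \cite{KP} is corrected in \cite{KPZ}; see also \cite[\S 6]{HZ} for the groups considered here.

Theorem \ref{KP} does not say what the singularities are. To find them, we pass to the unramified quadratic extension $F$ of $\Q_p$, with integers $\cO$ and residue field $k$. In suitable coordinates $x=(x_1,\ldots,x_{d-\delta})$, $y=(y_1,\ldots,y_\delta)$ on $\La_\cO$ we have
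\[
Q=Q_1(x)+pQ_2(y),
\]
with $Q_1$ and $Q_2$ unimodular (\S\ref{ssCoord}). Let $\cQ\subset\bbP(V_F)$ be the quadric of isotropic lines and $F[\cQ]=F[x,y]/(Q)$ its homogeneous coordinate ring, which is a domain. Consider the $\cO$-modules of quadratic forms
\begin{equation}\label{W}
W'=\lan\, x_ix_{i'},\ x_iy_j,\ p\,y_jy_{j'}\,\ran_\cO,\qquad W=\cO\cdot Q_2(y)+W'
\end{equation}
in $F[\cQ]$. Let $\cO[W]\subset F[\cQ]$ be the subalgebra generated by $W$, with $W$ in degree one.

\begin{thm}\label{thmProj}
The scheme $\rM:=\Mloc(\La)\otimes_{\Z_p}\cO$ is isomorphic to $\Proj\cO[W]$. Under this isomorphism, the intersection of $\rM$ with the base point section of the affine Grassmannian is the zero scheme of $W'$.
\end{thm}

\subsection{} The resolution will be modelled on one of the schemes
\[
\cB_1=\Spec\Z_p[z,a]/(z^2a-p),\qquad \cB_2=\Spec\Z_p[z,a,b]/(z^2ab-p).
\]
Set $\cB=\cB_1$ if $\delta_*=1$, and $\cB=\cB_2$ if $\delta_*\geq 2$. We call a $\Z_p$-scheme \emph{of type $\cB$} if it is a union of open subschemes that admit smooth maps to $\cB$. Inspecting the standard affine charts of $\Proj\cO[W]$ gives:

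\begin{thm}\label{thmBlow}
a) The zero scheme of $W'$ is a reduced $k$-point $*$ of $\rM$. It is the only non-regular point of $\rM$ if $\delta_*\geq 2$, and the only non-smooth point if $\delta_*=1$.

b) The blow-up of $\rM$ at $*$ is of type $\cB$.

c) The exceptional divisor $E$ is isomorphic to $\bbP_k^{\delta-1}\times\bbP_k^{d-\delta-1}$. The special fiber of the blow-up contains $E$ with multiplicity two and is reduced away from $E$.
\end{thm}

By (a), the point $*$ is Galois invariant, so it descends to an $\bbF_p$-point of $\Mloc(\La)$. Being the base point of the affine Grassmannian, it is the ``worst point'' of \cite{PaZa}. We write $\Mbl(\La)$ for the blow-up of $\Mloc(\La)$ at this point. The main theorem of \cite{PaZa} now follows formally. We state it in full, and prove it, as Theorem \ref{main}.

\subsection{} We close with a comparison with earlier work. For $\delta_*=1$, regular models were found by Madapusi Pera \cite{MP}, and the local model was determined by He, Pappas and Rapoport \cite[12.7.2]{HPR}. The general case is due to Pappas and Zachos \cite{PaZa}, who build on Zachos \cite{Za}, and we know of no other proof. More recently, Yang, Zachos and Zhao \cite{YZZ} have obtained analogous models for maximal isotropic Grassmannians, referring to \cite{PaZa} for the quadric. Louren\c{c}o, Richarz, Viehmann and Wedhorn \cite{LRVW} give uniform moduli descriptions of local models, at the level of v-sheaves.

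The proof in \cite{PaZa}, \cite{Za} embeds the local model in a larger ``naive'' moduli scheme and presents one chart of the latter by matrix equations in $2d^2$ variables. Most variables are eliminated by block computations that depend on the parities of $d$ and $\delta$. A missing equation is added, and flatness is deduced from the Cohen--Macaulay property of determinantal rings. The orbit structure of the special fiber, known from \cite{PZ}, shows that this one chart suffices. The blow-up is then computed, and compared with a blow-up of a ``linked quadric''.

Here the naive scheme, the elimination and the determinantal rings are all replaced by the single formula (\ref{Fv}), which holds for all parities. It describes the whole local model, so we need neither the orbits nor the linked quadric.

Several ideas are taken from the earlier papers. The description by lattices in \S\ref{ssLattices} comes from \cite{PZ}, \cite{HPR} and \cite{Za}. Writing a lattice as the graph of a matrix of rank at most one is the starting point of \cite{Za}. The idea of blowing up $*$, the equation (\ref{Urs}), and the remark that the resulting model is a blow-up of $\sS_K$ are from \cite{PaZa}. Modifying an integral model through its local model goes back to \cite{PaJAG}. What is new is Theorem \ref{thmProj} and the derivation of Theorem \ref{thmBlow} from it.

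\section{Preliminaries: coordinates and normal crossings}

\subsection{Coordinates}\label{ssCoord} Since $p$ is odd, $\La$ has an orthogonal basis. The values of $Q$ on $\delta$ of the basis vectors have valuation one, and the other values are units. Every unit of $\Z_p$ is a square in $\cO$. Hence
\[
\La_\cO=\La_1\oplus\La_2,\qquad Q(x+y)=Q_1(x)+pQ_2(y)\quad (x\in\La_1,\ y\in\La_2),
\]
where $\La_1$, $\La_2$ have ranks $d-\delta$, $\delta$, and $Q_1$, $Q_2$ are equivalent to sums of squares. Given linear coordinates $(x_i)$ on $\La_1$ and $(y_j)$ on $\La_2$, we denote by
\[
H_r=\{x_r=1\}\subset\bbA^{d-\delta}_\cO,\qquad H'_s=\{y_s=1\}\subset\bbA^{\delta}_\cO
\]
the standard affine charts of $\bbP(\La_1)$ and $\bbP(\La_2)$. We fix coordinates as in the next lemma.

\begin{lemma}\label{coord}
The coordinates can be chosen so that each map $Q_1:H_r\to\bbA^1_\cO$ is smooth if $\La_1$ has rank at least two, and is the constant $1$ if $\La_1$ has rank one. The same holds for $\La_2$ and the maps $Q_2:H'_s\to\bbA^1_\cO$.
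\end{lemma}

\begin{proof}
Write $Q_1=\sum w_i^2$. In rank one, take $x_1=w_1$. Otherwise, take $x_1=w_1-\sqrt{-1}\,w_2$ and $x_i=w_1+\sqrt{-1}\,w_i$ for $i\geq 2$. Let $\bar x_r$ be obtained from $x_r$ by changing the sign of $\sqrt{-1}$. Then $Q_1=x_r\bar x_r+\sum w_l^2$, the sum being over the $w_l$ that do not occur in $x_r$. These $w_l$ and $\bar x_r$ are coordinates on $H_r$, and $\partial Q_1/\partial\bar x_r=1$ there.
\end{proof}

\subsection{Schemes of type $\cB$}\label{ssType} A scheme of type $\cB$ is regular and flat over $\Z_p$, and its special fiber is a normal crossings divisor with multiplicities one or two, because all this holds for $\cB$. A scheme which is smooth over a scheme of type $\cB$ is again of type $\cB$. Put $\cN=\Spec\Z_p[a,b]/(ab-p)$.

\begin{lemma}\label{type}
The scheme $\bbA^1\times\cN$ is of type $\cB_2$. A smooth $\Z_p$-scheme of relative dimension at least two is both of type $\cB_1$ and of type $\cB_2$.
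\end{lemma}

\begin{proof}
Inverting $z$ in $\cB_1$ and in $\cB_2$ gives $\Gm$ and $\Gm\times\cN$, and the latter has $\Gm^2$ as an open subscheme. Now use that $\bbA^1$ is covered by two copies of $\Gm$, and that a smooth scheme as in the statement is locally smooth over $\bbA^2$.
\end{proof}

\section{The local model and its Pl\"ucker coordinates}

\subsection{Lattices over $\cO[u]$}\label{ssLattices} This paragraph recalls the definition of $\rM$ in the form used in \cite[12.7.2]{HPR} and \cite[\S 3]{Za}. Local models commute with unramified base change and, $p$ being odd, are unchanged by the central extension $\GSpin(V)\to\SO(V)$ \cite[Proposition 2.14]{HPR}. So $\rM$ is the local model for the group $\SO(V_F)$, the connected stabilizer of $\La_\cO$, and the cocharacter $\mu$ with weights $(-1,0,\ldots,0,1)$.

Let $u$ be a variable and put $t=u-p$. Equip $\bbL=\La_\cO\otimes_\cO\cO[u]$ with the quadratic form
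\begin{equation}\label{Qu}
\underline Q=Q_1+uQ_2=Q+tQ_2.
\end{equation}
Let $\cH$ be the smooth affine group scheme over $\cO[u]$ of isometries of determinant one of the chain $\bbL\subset\bbL^\vee\subset u^{-1}\bbL$. Over $\cO[u^{\pm1}]$ it is $\SO(\underline Q)$. By \cite[\S 5]{PZ}, its neutral component $\cH^\circ$ is the group scheme that enters the definition of the local model. The affine Grassmannian $\Gr$ is the sheaf on $\cO$-algebras associated with
\[
R\longmapsto\cH^\circ(R\llps t\lrps)/\cH^\circ(R\lps t\rps).
\]
For a hyperbolic pair $(e,f)$ in $\bbL[1/u]$, let $\mu(t)$ act by $t^{-1}$ on $e$, by $t$ on $f$, and trivially on $\{e,f\}^\perp$. The $\cH^\circ(\bar F\lps t\rps)$-orbit of its class is the set of $\bar F$-points of a smooth, projective, geometrically connected subvariety $X_\mu\subset\Gr_F$. By definition, $\rM$ is the reduced closure of $X_\mu$ in $\Gr$. It is flat and projective over $\cO$.

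Write $\bbL_R=\bbL\otimes_{\cO[u]}R\lps t\rps$. Let $\Grass$ be the Grassmannian over $\cO$ of rank $d$ summands of
\[
t^{-1}\bbL/t\bbL=\La_\cO\oplus t^{-1}\La_\cO.
\]
The following is known (compare \cite[Proposition 8.1]{PZ}); we include the argument.

\begin{lemma}\label{embed}
The rule $g\mapsto g\bbL_R/t\bbL_R$ defines a closed immersion $\rM\hookrightarrow\Grass$.
\end{lemma}

\begin{proof}
The rule $g\mapsto g\bbL_R$ maps $\Gr$ to the affine Grassmannian of $\GL_d$. The lattices $t\bbL_R\subset\cL\subset t^{-1}\bbL_R$ with $\cL/t\bbL_R$ of rank $d$ form a closed subscheme both of the latter and of $\Grass$. This subscheme contains the image of $X_\mu$, hence that of $\rM$. As $\rM$ is proper, it remains to see that our map is a monomorphism on geometric fibers.

On either fiber $u$ is invertible in $R\llps t\lrps$, so $\cH$ and $\cH^\circ$ have the same loop group. The stabilizer of $\bbL_R$ in it is $\cH(R\lps t\rps)$, since an isometry that preserves a lattice preserves its dual. Over $\bar F$ this stabilizer is $\cH^\circ(R\lps t\rps)$, because $u$ is invertible in $R\lps t\rps$, and we are done. Over $\bar k$, two $R$-points of $\Gr$ with the same lattice differ locally by an element of the finite group $\Gamma=\cH(\bar k\lps t\rps)/\cH^\circ(\bar k\lps t\rps)$. The Kottwitz homomorphism indexes the connected components of $\Gr_{\bar k}$ and is injective on $\Gamma$ \cite[Theorem 0.1 and Appendix, Proposition 3]{PR}. So the map is a monomorphism on each component. Finally, $\rM_{\bar k}$ is connected by Zariski's connectedness theorem.
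\end{proof}

\subsection{Proof of Theorem \ref{thmProj}} A point of $X_\mu(\bar F)$ gives a lattice
\[
\cL=\bar F\lps t\rps\, t^{-1}e\ \oplus\ \{e,f\}^\perp\ \oplus\ \bar F\lps t\rps\, tf,
\]
where now $(e,f)$ is a hyperbolic pair in $\bbL_{\bar F}=V_{\bar F}\lps t\rps$. Expand $e=v+tv'+\cdots$ and write $v=x+y$. Then $\cL/t\bbL_{\bar F}\subset V_{\bar F}\oplus t^{-1}V_{\bar F}$ is spanned by $v^\perp\subset V_{\bar F}$ and $v'+t^{-1}v$. By (\ref{Qu}), the equation $\underline Q(e)=0$ modulo $t^2$ says
\[
Q(v)=0,\qquad \lan v,v'\ran+Q_2(y)=0.
\]
Therefore $\cL/t\bbL_{\bar F}$ is the $d$-dimensional space
\begin{equation}\label{Fv}
\cF_v=\{\,w+\lambda t^{-1}v\ |\ w\in V_{\bar F},\ \lambda\in\bar F,\ \lan v,w\ran+\lambda Q_2(y)=0\,\}.
\end{equation}
It depends only on the isotropic line $[v]$. Every isotropic line occurs, since $\cH^\circ(\bar F\lps t\rps)$ surjects onto $\SO(V_{\bar F})$, which is transitive on such lines. So $X_\mu$ is the image of the morphism $\cQ\to\Grass$, $[v]\mapsto\cF_v$.

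On the dense open subset of $\cQ$ where $Q_2(y)\neq 0$, the space $\cF_v$ is the graph of the map
\[
w\longmapsto-\frac{\lan v,w\ran}{Q_2(y)}\,t^{-1}v,
\]
which has rank one. Up to sign, the Pl\"ucker coordinates of a graph are the minors, of all sizes, of the matrix of the map. In rank one these are $1$, the matrix entries, and zeros. After we multiply through by $Q_2(y)$, the Pl\"ucker coordinates of $\cF_v$ are thus, up to sign and omitting zeros,
\[
Q_2(y)\qquad\text{and}\qquad v_\alpha\lan v,e_\beta\ran\quad(1\leq\alpha,\beta\leq d).
\]
Here $(e_\beta)$ is our basis of $\La_\cO$, and the $v_\alpha$ are the coordinates $x_i$, $y_j$ of $v$. As $Q_1$ and $Q_2$ are unimodular, the linear forms $\lan v,e_\beta\ran$ have the same $\cO$-span as the $x_i$ and $py_j$. Hence the products $v_\alpha\lan v,e_\beta\ran$ span $W'$.

By Lemma \ref{embed}, $\rM$ is the reduced closure of these points $\cF_v$ in the Pl\"ucker projective space over $\cO$. So a homogeneous polynomial over $\cO$ vanishes on $\rM$ exactly when substituting the above forms into it gives $0$ in $F[\cQ]$. In other words, $\rM$ has homogeneous coordinate ring $\cO[W]$. The section $\cL=\bbL$ is cut out by all the Pl\"ucker coordinates but the first, that is, by $W'$. \qed

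\section{Affine charts and a resolution of the local model}

For $0\neq h\in W$, let $D(h)\subset\rM$ be the chart where $h\neq 0$. Its ring is the subring $\cO[W/h]$ of the function field of $\cQ$. Since $W$ spans all quadratic forms over $F$, its generic fiber is the open subset $h\neq 0$ of $\cQ$. To identify such rings we use an obvious remark:
\begin{itemize}
\item[$(\dagger)$] A surjection of $\cO$-algebras with flat source is an isomorphism if it is one after inverting $p$.
\end{itemize}
Recall also that a hypersurface in an affine space over $\cO$ is flat if its equation is non-zero modulo $p$. Given indices $r$ and $s$, we write $\xi=x/x_r$ and $\eta=y/y_s$, and view these as coordinates on $H_r$ and $H'_s$.

\subsection{The blow-up at the worst point} The zero scheme of $W'$ lies in the chart $U=D(Q_2(y))$.

\begin{prop}\label{near}
The zero scheme of $W'$ is a reduced $k$-point $*$, and $p\in\mathfrak m_*^2$. The blow-up of $U$ at $*$ has an open cover by the hypersurfaces
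\begin{equation}\label{Urs}
U_{rs}=\{\,z^2Q_1(\xi)Q_2(\eta)=-p\,\}\subset\bbA^1\times H_r\times H'_s.
\end{equation}
The exceptional divisor is given by $z=0$, and is isomorphic to $\bbP(\La_1)_k\times\bbP(\La_2)_k$.
\end{prop}

\begin{proof}
Let $A=\cO[W/Q_2(y)]$, and let $I\subset A$ be the ideal generated by $W'/Q_2(y)$. Write $Q_1(x)=x^\tp S_1x$ and $Q_2(y)=y^\tp S_2y$ with matrices $S_1$, $S_2$ over $\cO$, and put
\[
Z=(z_{ij})=xy^\tp/Q_2(y).
\]
Using $Q_1(x)=-pQ_2(y)$, we find
\begin{equation}\label{ZZ}
ZS_2Z^\tp=\frac{xx^\tp}{Q_2(y)},\qquad Z^\tp S_1Z=-\frac{p\,yy^\tp}{Q_2(y)},\qquad \Tr(S_1ZS_2Z^\tp)=-p.
\end{equation}
In view of (\ref{W}), the first two identities give $A=\cO[z_{ij}]$ and $I=(z_{ij})$. The third gives $p\in I^2$. So $A/I$ is $k$ or $0$.

The blow-up of $I$ is covered by the spectra of the rings $A[I/z]$, where $z=z_{rs}$. As $z_{ij}=z\xi_i\eta_j$ and $\xi_r=\eta_s=1$, we have $A[I/z]=\cO[z,\xi,\eta]$. In this ring,
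\[
z^2Q_1(\xi)Q_2(\eta)=Q_1(x)/Q_2(y)=-p.
\]
Hence $\Spec A[I/z]$ is closed in the flat hypersurface $U_{rs}$, and its generic fiber is the open subset $x_ry_sQ_2(y)\neq 0$ of $\cQ$. On generic fibers the inclusion has the inverse
\[
(z,\xi,\eta)\longmapsto[x:y]=[\,zQ_2(\eta)\,\xi:\eta\,].
\]
By $(\dagger)$, $\Spec A[I/z]=U_{rs}$.

The exceptional divisor meets $U_{rs}$ in $\{z=0\}=(H_r\times H'_s)_k$. This is not empty, so $A/I=k$. The overlap of $U_{rs}$ with $U_{ij}$ is the locus $\xi_i\eta_j\neq 0$, and the coordinates $\xi$, $\eta$ change on it as they do on $\bbP(\La_1)\times\bbP(\La_2)$. So these pieces glue to $\bbP(\La_1)_k\times\bbP(\La_2)_k$.
\end{proof}

\subsection{The remaining charts} Away from $*$ there is nothing to resolve.

\begin{prop}\label{away}
If $\delta_*=1$, then $\rM-\{*\}$ is smooth over $\cO$. If $\delta_*\geq 2$, it is covered by open subschemes which are smooth over $\cO$ or over $\bbA^1\times\cN$.
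\end{prop}

\begin{proof}
We have $(x_ix_{i'})^2=x_i^2\cdot x_{i'}^2$ and $(py_jy_{j'})^2=py_j^2\cdot py_{j'}^2$. Hence $\rM-\{*\}$ is covered by charts of the following three kinds.

I) $D(x_r^2)$. Its ring is generated by $\xi$ and $y'=y/x_r$. By $(\dagger)$, it is the hypersurface
\[
Q_1(\xi)+pQ_2(y')=0\quad\text{in}\quad H_r\times\bbA^\delta.
\]
This is flat, and its fibers are smooth because $Q$ and $Q_1$ mod $p$ are non-degenerate and $\xi\neq 0$.

II) $D(py_s^2)$. Put $x'=x/(py_s)$. Dividing the generators (\ref{W}) by $py_s^2$ gives $px'_ix'_{i'}$, $x'_i\eta_j$, $\eta_j\eta_{j'}$ and $-Q_1(x')$. So the ring is generated by $x'$ and $\eta$. As in (I), the chart is the smooth hypersurface
\[
pQ_1(x')+Q_2(\eta)=0\quad\text{in}\quad\bbA^{d-\delta}\times H'_s.
\]

III) $D(x_ry_s)$. Put $a=x_r/y_s$, $b=py_s/x_r$ and $c=Q_2(y)/(x_ry_s)$. Dividing the generators (\ref{W}) by $x_ry_s$ gives $a\xi_i\xi_{i'}$, $\xi_i\eta_j$, $b\eta_j\eta_{j'}$ and $c$. So the ring is generated by $a,b,c,\xi,\eta$, and these satisfy
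\begin{equation}\label{abc}
ab=p,\qquad Q_1(\xi)=-bc,\qquad Q_2(\eta)=ac.
\end{equation}
If $\delta_*=1$, one of $Q_1(\xi)$, $Q_2(\eta)$ equals $1$. Then $b$ or $a$ is a unit, and the chart is contained in one of kind (II) or (I).

If $\delta_*\geq 2$, let $Y\subset\bbA^3\times H_r\times H'_s$ be defined by (\ref{abc}). The map $(c,a,b):Y\to(\bbA^1\times\cN)_\cO$ is a base change of $Q_1\times Q_2:H_r\times H'_s\to\bbA^2_\cO$, so it is smooth by Lemma \ref{coord}. In particular, $Y$ is flat. On generic fibers, the inclusion $D(x_ry_s)\subset Y$ has the inverse $[x:y]=[a\xi:\eta]$. By $(\dagger)$, $D(x_ry_s)=Y$.
\end{proof}

\subsection{Proof of Theorem \ref{thmBlow}} If $\delta_*\geq 2$, the map $(z,-Q_1,Q_2):U_{rs}\to\cB_2$ is smooth by Lemma \ref{coord}. If $\delta_*=1$, one of the two forms is the constant $1$. For the other one, say $Q_i$, the map $(z,-Q_i):U_{rs}\to\cB_1$ is smooth. In both cases the special fiber of $U_{rs}$ has multiplicity two along $z=0$ and is reduced elsewhere. By Proposition \ref{away} and Lemma \ref{type}, $\rM-\{*\}$ is of type $\cB$ and has reduced special fiber. With Proposition \ref{near}, this proves (b) and (c).

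For (a), it remains to look at the point $*$ itself. It is not a smooth point, because $p\in\mathfrak m_*^2$. If $\delta_*\geq 2$ it is not a regular point, because $E$ is then not a projective space. \qed

\begin{Remark} The following comparisons are not needed for the main theorem.

a) If $\delta=1$, then $W$ is spanned by all quadratic monomials. So Theorem \ref{thmProj} identifies $\rM$ with the quadric $Q=0$ in $\bbP(\La_\cO)$, in agreement with \cite[12.7.2]{HPR}.

b) Up to normalization, $Z$ is the matrix that survives the elimination in \cite{Za}, \cite{PaZa}, and the last identity in (\ref{ZZ}) is the trace equation found there. We did not have to determine all the relations among the $z_{ij}$.

c) The module $W'$ is spanned by the Segre coordinates of $\bbP(\La_\cO)\times\bbP(\La^\vee_\cO)$. Hence $\Proj\cO[W']$ is the closure of $\cQ$ in this product, which is the linked quadric of \cite{PaZa}. The birational map from the local model to the linked quadric is therefore the linear projection from $*$.
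\end{Remark}

\section{Application to Shimura varieties}

\subsection{A functorial blow-up}\label{ssFunctor} Let $T$ be a flat $\Z_p$-scheme of finite type. Denote by $\Sigma(T)$ the reduced closed subscheme of its non-regular points if $\delta_*\geq 2$, and of its non-smooth points if $\delta_*=1$. Let $T^\bl$ be the blow-up of $T$ along $\Sigma(T)$.

Regularity, smoothness and reducedness are local for the smooth topology. So for a smooth map $T'\to T$ we have $\Sigma(T')=T'\times_T\Sigma(T)$. Since blowing up commutes with flat base change,
\begin{equation}\label{basechange}
(T')^\bl=T'\times_TT^\bl.
\end{equation}
Thus $T\mapsto T^\bl$ is a functor for smooth maps. In particular, an action of the smooth group scheme $\cG$ on $T$ lifts to $T^\bl$. Applying this discussion to the \'etale cover $\rM\to\Mloc(\La)$ and using Theorem \ref{thmBlow} (a), we see that $\Sigma(\Mloc(\La))$ is the worst point. Hence $\Mloc(\La)^\bl=\Mbl(\La)$.

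\subsection{Regular integral models} We can now prove the main theorem of \cite{PaZa}. The notation and hypotheses are those of \S\ref{ssDetails}.

\begin{thm}[Pappas--Zachos]\label{main}
For each sufficiently small $K^p$, there are a flat $\Z_p$-scheme $\sS^\reg_K$ with generic fiber $\Sh_K$ and a diagram
\begin{equation}\label{LMreg}
\sS^\reg_K\xleftarrow{\ \pi^\reg_K\ }\wti\sS^\reg_K\xrightarrow{\ q^\reg_K\ }\Mbl(\La)
\end{equation}
with the following properties.
\begin{itemize}
\item[a)] The map $\pi^\reg_K$ is a $\cG$-torsor.
\item[b)] The map $q^\reg_K$ is $\cG$-equivariant and smooth.
\item[c)] The scheme $\sS^\reg_K$ is regular, and its special fiber is a normal crossings divisor whose components have multiplicity one or two. Over $\bar\bbF_p$, each component of multiplicity two is isomorphic to $\bbP^{\delta-1}\times\bbP^{d-\delta-1}$. There is an \'etale cover of $\sS^\reg_K$ by schemes that are smooth over $\Spec\Z_p[z,a,b]/(z^2ab-p)$ if $\delta_*\geq 2$, and over $\Spec\Z_p[z,a]/(z^2a-p)$ if $\delta_*=1$.
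\end{itemize}
As $K^p$ varies, we also have:
\begin{itemize}
\item[1)] The prime-to-$p$ Hecke correspondences extend to the schemes $\sS^\reg_K$ and to the diagrams {\rm(\ref{LMreg})}, with trivial action on $\Mbl(\La)$.
\item[2)] For each discrete valuation ring $R$ over $\Z_p$ of mixed characteristic,
\[
(\varprojlim\nolimits_{K^p}\sS^\reg_K)(R)=\Sh_{K_p}(R[1/p]).
\]
\end{itemize}
\end{thm}

\begin{proof}
Define (\ref{LMreg}) by applying the functor $T\mapsto T^\bl$ to (\ref{LMdiagram}). Since $\Sh_K$ is smooth, $\Sigma(\sS_K)$ lies in the special fiber. So $\sS^\reg_K\to\sS_K$ is proper and is an isomorphism on generic fibers. The valuative criterion gives $\sS^\reg_K(R)=\sS_K(R)$, and (2) follows from Theorem \ref{KP} (2).

By (\ref{basechange}), $\pi^\reg_K$ and $q^\reg_K$ are base changes of $\pi_K$ and $q_K$. The action maps and the Hecke maps are smooth, so by functoriality they lift to the blow-ups, together with all identities among them and $\pi_K$, $q_K$. This proves (a), (b) and (1).

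For (c), use Theorem \ref{KP} (3) to cover the special fiber of $\sS_K$ by affine schemes $T$ that are \'etale over both $\sS_K$ and $\Mloc(\La)$. By (\ref{basechange}), $T^\bl$ is \'etale over both $\sS^\reg_K$ and $\Mbl(\La)$. So $T^\bl\otimes\cO$ is of type $\cB$ by Theorem \ref{thmBlow} (b). The generic fiber $\Sh_K$ is of type $\cB$ by Lemma \ref{type}. Together these give the required \'etale cover. Flatness, regularity, normal crossings and the bound on the multiplicities follow by \S\ref{ssType}.

Finally, each $\Sigma(T)$ is \'etale over the worst point, so $\Sigma(\sS_K)$ is a finite set of closed points. By (\ref{basechange}), the fiber of $\sS^\reg_K$ over an $\bar\bbF_p$-point of $\Sigma(\sS_K)$ is isomorphic to $E\otimes_k\bar\bbF_p\simeq\bbP^{\delta-1}\times\bbP^{d-\delta-1}$. Multiplicities are preserved by \'etale maps. So, by Theorem \ref{thmBlow} (c), these fibers are precisely the components of multiplicity two of the geometric special fiber.
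\end{proof}

\begin{thebibliography}{99}

\bibitem{HZ} Q. He, R. Zhou, \textit{On the basic locus of GSpin Shimura varieties with vertex stabilizer level.} arXiv:2505.08911.

\bibitem{HPR} X. He, G. Pappas, M. Rapoport, \textit{Good and semi-stable reductions of Shimura varieties.} J. \'Ec. polytech. Math. 7 (2020), 497--571.

\bibitem{KP} M. Kisin, G. Pappas, \textit{Integral models of Shimura varieties with parahoric level structure.} Publ. Math. IH\'ES 128 (2018), 121--218.

\bibitem{KPZ} M. Kisin, G. Pappas, R. Zhou, \textit{Integral models of Shimura varieties with parahoric level structure, II.} arXiv:2409.03689.

\bibitem{LRVW} J. Louren\c{c}o, T. Richarz, E. Viehmann, T. Wedhorn, \textit{Moduli descriptions of v-sheaf local models.} arXiv:2610.17878.

\bibitem{MP} K. Madapusi Pera, \textit{Integral canonical models for spin Shimura varieties.} Compos. Math. 152 (2016), 769--824.

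\bibitem{PaJAG} G. Pappas, \textit{On the arithmetic moduli schemes of PEL Shimura varieties.} J. Algebraic Geom. 9 (2000), 577--605.

\bibitem{PaICM} G. Pappas, \textit{Arithmetic models for Shimura varieties.} Proceedings of the ICM, Rio 2018, Vol. II, 377--398.

\bibitem{PR} G. Pappas, M. Rapoport, \textit{Twisted loop groups and their affine flag varieties.} With an appendix by T. Haines and M. Rapoport. Adv. Math. 219 (2008), 118--198.

\bibitem{PaZa} G. Pappas, I. Zachos, \textit{Regular integral models for Shimura varieties of orthogonal type.} Compos. Math. 158 (2022); arXiv:2102.02687.

\bibitem{PZ} G. Pappas, X. Zhu, \textit{Local models of Shimura varieties and a conjecture of Kottwitz.} Invent. Math. 194 (2013), 147--254.

\bibitem{YZZ} J. Yang, I. Zachos, Z. Zhao, \textit{Regular integral models of Shimura varieties and a conjecture of Pappas.} arXiv:2610.09475.

\bibitem{Za} I. Zachos, \textit{On orthogonal local models of Hodge type.} arXiv:2006.07271.

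\end{thebibliography}

\end{document}
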